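\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Poiss}{\mathrm{Poiss}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Par}{\overleftarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{The frog model is not monotone in the tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the frog model, awake particles perform simple random walk on a rooted graph and wake the sleeping particles they meet. Adding branches to a tree helps a single walk escape. We show that it can nevertheless turn a transient frog model into a recurrent one. First, there are bounded offspring distributions $2\le Z_1\le Z_2$ whose Galton-Watson trees have critical Poisson densities $\lambda_c(Z_1)>\lambda_c(Z_2)$. This gives a negative answer to a question of Michelen and Rosenberg for the usual stochastic order and for every weaker order. Second, a critical degree need not exist: for suitable bounded i.i.d.\ initial conditions, recurrence and transience on the $d$-ary tree follow any prescribed finite pattern as $d$ increases. Third, in every sufficiently large degree there are a Cayley graph and an initial condition for which the model is transient on the Cayley graph but recurrent on the regular tree of that degree. This answers a question of Johnson and Junge.
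\end{abstract}

\maketitle

\section{Introduction}

The frog model on a rooted graph starts with one awake particle, or frog, at the root. Every other vertex holds a number of sleeping frogs, and these numbers are independent copies of a random variable $\eta$. Awake frogs perform independent simple random walks, and the frogs at a vertex wake up when it is first visited. The model is \emph{recurrent} if the root is almost surely visited infinitely often, and \emph{transient} if it is almost surely visited finitely often.

Telcs and Wormald \cite{TW} proved that one frog per site gives recurrence on $\mathbb Z^d$ in every dimension. On trees both behaviors occur. Hoffman, Johnson and Junge \cite{HJJ2} showed that one frog per site is recurrent on the binary tree and transient on the $d$-ary tree $\T_d$ for $d\ge5$. For $\eta\sim\Poiss(\lambda)$ they found a critical density on each $\T_d$ \cite{HJJ1}, and Johnson and Junge \cite{JJ1} showed that it has order $d$. Michelen and Rosenberg extended the phase transition to non-amenable trees of bounded degree \cite{MR2} and to Galton-Watson trees \cite{MR}; see also \cite{MW}. By \cite[Theorem 1.1]{MR}, if $Z\ge2$ and $\E Z^{4+\eps}<\infty$ for some $\eps>0$, then there is a constant $\lambda_c(Z)\in(0,\infty)$ such that, on almost every tree with offspring distribution $Z$, the Poisson model is transient for $\lambda<\lambda_c(Z)$ and recurrent for $\lambda>\lambda_c(Z)$.

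These results suggest a simple picture: the more a graph branches, the more frogs are needed for recurrence. There is no evident coupling behind this picture, because a new branch supplies frogs as well as absorbing them. Two forms of it have been posed as open problems. Michelen and Rosenberg \cite[Section 7.3]{MR} asked whether $\lambda_c(Z)$ increases with $Z$ in some stochastic order. Johnson and Junge \cite[Section 1]{JJ2}, following a discussion with Hermon, asked whether the regular tree is the most transient graph of its degree. That is, does transience on some $\Delta$-regular graph imply transience on the $\Delta$-regular tree with the same initial conditions?

\subsection{Results}

We show that the picture is false, even for bounded degrees. The first theorem concerns Poisson frogs on Galton-Watson trees.

\begin{theorem}\label{th:GW}
For every sufficiently large integer $k$ there exist $p\in(0,1)$ and integers $k<D_1<D_2$ with the following property. If $Z_i$ equals $k$ with probability $p$ and $D_i$ with probability $1-p$, then
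\[
\lambda_c(Z_1)>\lambda_c(Z_2).
\]
\end{theorem}

Here the first tree can be realized as a subtree of the second. So $\lambda_c$ is not increasing in the usual stochastic order, nor in any order implied by it, such as the increasing convex, increasing concave and generating function orders.

If the law of $\eta$ may be chosen, monotonicity fails even among $d$-ary trees.

\begin{theorem}\label{th:pattern}
For every $r\ge1$ there is an $n_0$ such that the following holds for $n\ge n_0$. Let $\mathcal D$ be a set of $r$ integers in $[n,2n)$ and let $\mathcal R\subseteq\mathcal D$. Then there is a bounded random variable $\eta$ for which the frog model on $\T_d$ is recurrent for all $d\in\mathcal R$ and transient for all $d\in\mathcal D\setminus\mathcal R$.
\end{theorem}

In particular, for every large $d$ some initial condition is transient on $\T_d$ and recurrent on $\T_{d+1}$, and one initial condition can produce arbitrarily many changes of phase as $d$ grows. The same construction answers the question of Johnson and Junge.

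\begin{theorem}\label{th:Cayley}
Let $G_\Delta$ be the Cartesian product of the $(\Delta-1)$-regular tree with a single edge, which is a Cayley graph of degree $\Delta$. For every sufficiently large $\Delta$ there is a bounded random variable $\eta$ for which the frog model is transient on $G_\Delta$ and recurrent on the $\Delta$-regular tree.
\end{theorem}

Fontes, Machado and Sarkar \cite{FMS} proved a non-monotonicity result for a different quantity, the survival threshold of frogs with geometric lifetimes. Initial conditions made of rare large piles, which we use for Theorems \ref{th:pattern} and \ref{th:Cayley}, were used by Johnson and Rolla \cite{JR} to show that the mean of $\eta$ does not determine the phase.

All three proofs use a criterion for recurrence, which we establish in Section \ref{sec:criterion}. It is a quantitative version of the bootstrap in \cite{MR,MR2}. From those papers we take two ideas: weighting visited vertices by harmonic measure, and squaring a failure probability by using two subtrees.

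Section \ref{sec:regular} treats regular trees. Suppose that piles of $N$ frogs have density of order $1/(\sqrt N\log_d N)$. Their effect depends on how close $N$ is to a power of $d$. If $N$ is far from every power, the matrix of waking probabilities has small $\ell^2$ norm and the model is transient. If $N$ is a power of $d$, the visited set grows faster than the square root of the volume of the tree. It then finds much rarer and larger piles close enough to the root to cause recurrence. The square root plays a similar role for the contact process on trees \cite{LS}.

Theorem \ref{th:GW} has a different cause. Vertices with $k$ children act as reservoirs, and at a vertex with $D$ children the waking of these reservoirs resembles an epidemic in a population of size about $pD$. At the critical density this epidemic is slightly supercritical. We show that its mean final size, as a fraction of the population, approaches its large-population limit \emph{from below}. Section \ref{sec:GW} reduces the theorem to a statement about this epidemic, Proposition \ref{pr:limit}, which is proved in Section \ref{sec:limit}. Section \ref{sec:questions} lists open questions.

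\subsection{Notation}

For a non-root vertex $y$ of a rooted tree $T$, we write $\Par y$ for its parent, $T(y)$ for its descendant subtree, and $T_n(y)$ for the set of vertices $n$ levels below it. Frogs that initially sleep in a set are \emph{native} to that set. Unless we condition on $T$, the symbols $\P$ and $\E$ include the randomness of the tree. We write $\Ber(p)$ for a Bernoulli variable and $C$ for a universal constant that may change from line to line.

Each frog is given its path in advance. Removing frogs or shortening their paths can then only decrease the number of visits to any vertex. Moreover, these numbers do not depend on the order in which frogs are moved, provided that every available step is eventually taken. We use both facts freely.

\section{A criterion for recurrence}\label{sec:criterion}

In this section $T$ is a Galton-Watson tree with $2\le Z\le\Delta$, where $Z$ may be constant, and $\pi:=\P(\eta\ge1)>0$.

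\begin{defn}[Seeded process]
Let $y$ be a non-root vertex. In the \emph{seeded process at $y$}, one awake frog, the \emph{seed}, starts at $y$ and performs simple random walk conditioned never to hit $\Par y$. The sleeping frogs are those native to $T(y)$, including $y$ itself, and they are stopped if they hit $\Par y$. Let $V_y$ be the number of frogs so stopped. Let $J_y$ be the number of jumps from $y$ made by frogs other than the seed.

A vertex $z\in T(y)\setminus\{y\}$ is \emph{open} if some awake frog jumps from $\Par z$ to $z$ and never returns to $\Par z$. We also call $y$ open. The process \emph{splits} if at least two children of $y$ are open, and is \emph{full} if all of them are.
\end{defn}

Let $\delta$ be the probability that the seeded process is not full, when $T(y)$ has the Galton-Watson law.

\begin{prop}\label{pr:criterion}
There is a universal constant $C_0$ such that if $\delta\le(\pi/\Delta)^{C_0}$, then the frog model is recurrent on almost every $T$. If $Z\equiv d$, it is then also recurrent on the $(d+1)$-regular tree.
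\end{prop}

\subsection{Basic tools}

Simple random walk on $T$ steps away from the root with probability at least $2/3$. Hence it hits the parent of its starting point with probability at most $1/2$, and it spends expected time at most $3$ on each level.

For $z\in T(y)$, let $q(z)$ be the probability that a walk from $y$ hits $z$ before $\Par y$. This does not depend on $T(z)$, and its sum over a level is at most $3$. So for every nonnegative function $f$ of a rooted tree,
\begin{equation}\label{eq:level}
\E\sum_{z\in T_n(y)}q(z)f(T(z))\le3\,\E f(T(y)).
\end{equation}
Let $H(z)$ be the probability that a walk from $y$ avoids $\Par y$ and eventually stays in $T(z)$. Then $H(z)\le q(z)$, $H(y)\ge1/2$, and $H(z)$ is the sum of $H$ over the children of $z$. Finally, let $h(z)$ be the probability that a walk from $z$ hits $\Par y$. If $g$ is the Green function of the walk killed at $\Par y$, reversibility gives
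\begin{equation}\label{eq:reverse}
h(z)=\frac{g(z,y)}{\deg y}=\frac{g(y,z)}{\deg z}\ge\frac{H(z)}{\Delta+1}.
\end{equation}

\begin{lemma}\label{lem:restart}
Fix $T$ and $u\in T(y)$. The seeded process at $y$ can be coupled with mutually independent seeded processes at the children of $u$ so that, whenever a child $c$ is open, the process at $c$ is contained in the process at $y$. By this we mean that every path followed by an awake frog in the process at $c$ is part of the path of an awake frog in the process at $y$.
\end{lemma}

\begin{proof}
Sample the seed, and the path of every other frog up to its first visit to $u$. Independently, sample an i.i.d.\ list of excursions from $u$. Each excursion runs until it returns to $u$ or hits $\Par y$, and runs forever if it does neither. Whenever a frog other than the seed leaves $u$, it follows the first unused excursion in the list, with ties broken by a fixed rule. This constructs the seeded process at $y$.

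In the process at $c$, the natives of $T(c)$ follow their paths up to hitting $u$. If the original seed eventually stays in $T(c)$, the seed at $c$ follows its final excursion from $u$. Otherwise it follows the first excursion in the list that enters $T(c)$ and never returns. These processes are independent and have the required laws. If $c$ is open, the excursion chosen for its seed is actually used, and this gives the containment.
\end{proof}

Take $u=y$ in this construction, so that exactly the first $J_y$ excursions in the list are used. Suppose $y$ has $d$ children. An excursion jumps to $\Par y$ with probability $1/(d+1)$, and it opens a given child with probability at least $1/(2d+2)$. For every integer $A\ge1$ we obtain
\begin{align}
\P(J_y\ge A,\ \text{not full}\mid T)&\le d\,e^{-A/(2d+2)},\label{eq:fill}\\
\P(J_y\ge A^2,\ V_y<A\mid T)&\le\P\bigl(\Bin(A^2,\tfrac1{\Delta+1})<A\bigr).\label{eq:exit}
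\end{align}

\begin{lemma}\label{lem:tail}
For all positive integers $n$ and $t$,
\[
\P(V_y<t)\le12n\delta+\exp\Bigl(t-\frac{\pi n}{8\Delta+8}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $U$ be the sum of $H(z)$ over those $z\in T_n(y)$ for which some vertex on the path from $y$ to $z$ is not open. Then
\[
U\le\sum_{i<n}\ \sum_{z\in T_i(y)}H(z)\,\one\{z\text{ is open and some child of }z\text{ is not}\}.
\]
By Lemma \ref{lem:restart}, given $T$, the event in the indicator is no more likely than the event that the seeded process at $z$ is not full. So \eqref{eq:level} gives $\E U\le3n\delta$, and $\P(U>1/4)\le12n\delta$. If $U\le1/4$, the visited vertices on each of the first $n$ levels carry $H$-mass at least $1/4$. By \eqref{eq:reverse}, the sum of $h$ over all visited vertices is then at least $n/(4\Delta+4)$.

Now condition on $T$ and the seed, and fix an enumeration of $T(y)$. Repeatedly take the first unexamined vertex known to be visited, and reveal its frogs and their paths. Every visited vertex is eventually examined. Let $I_z$ indicate that some frog from $z$ hits $\Par y$. When $z$ is examined, $I_z$ has conditional mean at least $\pi h(z)$. Therefore $\exp\sum_z(\pi h(z)/2-I_z)$, with the sum over the vertices examined so far, is a supermartingale. Since $\sum_zI_z\le V_y$, the maximal inequality finishes the proof.
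\end{proof}

\subsection{The bootstrap}

\begin{proof}[Proof of Proposition \ref{pr:criterion}]
Suppose that $0<\delta\le(\pi/\Delta)^{C_0}$, and put $A=\lceil\delta^{-1/12}\rceil$. Say that the seeded process at $y$ has an \emph{error} if it splits and $V_y<A$, or if $J_y\ge A$ and it is not full.

Apply Lemma \ref{lem:restart} with $u=y$. Every open child $c$ satisfies $V_c\le J_y$. So if the process splits, either $J_y\ge A^2$ or two distinct children have $V_c<A^2$. The subtrees of different children are independent, so \eqref{eq:fill} and \eqref{eq:exit} give
\[
\P(\text{error})\le\Delta^2\,\P(V_y<A^2)^2+\P\bigl(\Bin(A^2,\tfrac1{\Delta+1})<A\bigr)+\Delta e^{-A/(2\Delta+2)}.
\]
Use Lemma \ref{lem:tail} with $t=A^2$ and $n=A^3\le8\delta^{-1/4}$. If $C_0$ is large, then $A$ is large and $\Delta/\pi\le A^{1/4}$. The exponential term in the lemma and the last two terms above are then each at most $A^{-24}\le\delta^2$. Hence
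\begin{equation}\label{eq:error}
\P(\text{error})\le C\Delta^2\delta^{3/2}.
\end{equation}

Let $y=c_0,c_1,\dots$ be the ray along which the seed escapes. For $i\ge1$, the path of the seed after its last jump from $c_{i-1}$ to $c_i$ defines a seeded process at $c_i$. These processes are nested, and $J_{c_{i-1}}\ge V_{c_i}$. Given $T$, the probability that $c_i=z$ is $H(z)/H(y)\le2q(z)$. By \eqref{eq:level}, every event is therefore at most $6$ times as likely for the process at $c_i$ as for the process at $y$.

Put $j=\lceil20/\pi\rceil$, and suppose that there is no error at $c_0,\dots,c_j$. If the process at $c_i$ splits, where $1\le i\le j$, then the process at $c_{i-1}$ is full, and so splits as well. By induction the process at $y$ is full.

Given $T$ and the seed, each $c_i$ has probability at least $\pi/6$ of holding a frog that jumps to a child other than $c_{i+1}$ and never returns. This forces a split at $c_i$. For $1\le i<j$ these events are conditionally independent of each other and of the process at $c_j$. Also, a process that does not split is not full. It follows that
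\[
\delta\le6\delta(1-\pi/6)^{j-1}+6(j+1)\P(\text{error})\le\frac\delta2+\frac{C\Delta^2}{\pi}\delta^{3/2}.
\]
For large $C_0$ this contradicts our assumption. Thus the hypothesis of the proposition forces $\delta=0$.

Letting $n\to\infty$ in Lemma \ref{lem:tail} now shows that $V_y=\infty$ almost surely. In the frog model, the final excursion of the initial frog from the root is a seed for some child of the root. This proves recurrence, and the same argument applies to the regular tree.
\end{proof}

\section{Regular trees}\label{sec:regular}

\subsection{Transience}

For $d\ge2$ define
\[
\Lambda_d(\eta)=\sum_{n\ge0}(n+1)\,d^{n/2}\,\E\min(1,\eta d^{-n}).
\]
Note that $\Lambda_d(\eta+\eta')\le\Lambda_d(\eta)+\Lambda_d(\eta')$.

\begin{lemma}\label{lem:l2}
If $\Lambda_d(\eta)<1/10$, then the frog model is transient on $\T_d$ and on $G_{d+2}$.
\end{lemma}

\begin{proof}
Let $\varrho(x,y)$ be the distance from $x$ to $y$ in $\T_d$, or the distance between their tree coordinates in $G_{d+2}$. Let $h(x,y)$ be the probability that a walk from $x$ hits $y$. We claim that
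\[
h(x,y)\le5d^{-\varrho(x,y)}.
\]
On $G_{d+2}$ this holds with constant $1$, because the tree coordinate is a lazy walk on the $(d+1)$-regular tree. On $\T_d$, let $z$ be the last common ancestor of $x$ and $y$, and let $g$ be the Green function. Then $h(x,y)=h(x,z)h(z,y)$ and $h(x,z)=d^{-\varrho(x,z)}$. The claim follows from
\[
h(z,y)\le g(z,y)\le\tfrac32g(y,z)\le\tfrac92d^{-\varrho(y,z)}.
\]

Let $K(x,y)=\E[1-(1-h(x,y))^\eta]$, so that $K(x,y)\le5\,\E\min(1,\eta d^{-\varrho(x,y)})$. Write $|x|$ for the level of $x$. On $G_{d+2}$ we measure the level of the tree coordinate relative to a fixed end, so that every tree vertex has one parent and $d$ children. At most $d^{n-i}$ tree vertices can be reached by going up $i$ steps and then down $n-i$ steps. Hence
\[
\sum_{y:\,\varrho(x,y)=n}d^{-|y|/2}\le2(n+1)d^{n/2}\,d^{-|x|/2}.
\]
By the Schur test, the symmetric matrix $\one\{\varrho(x,y)=n\}$ has $\ell^2$ operator norm at most $2(n+1)d^{n/2}$. (This is a radial form of Haagerup's inequality \cite{Ha}.) Thus $\|K\|\le10\Lambda_d(\eta)<1$.

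Let $o$ be the root. If $y\ne o$ is visited, there are distinct non-root vertices $x_1,\dots,x_j=y$ such that the initial frog hits $x_1$ and a frog from $x_i$ hits $x_{i+1}$ for each $i<j$. By independence, the expected number of visited vertices $y\neq o$ that send a frog to $o$ is at most
\[
\sum_{j\ge1}\sum_xh(o,x)K^j(x,o)\le\|h(o,\cdot)\|_2\sum_{j\ge1}\|K\|^j<\infty.
\]
Each vertex holds finitely many frogs, and each frog visits $o$ finitely often.
\end{proof}

Write $\langle t\rangle$ for the distance from $t$ to the nearest integer. If $\eta=N\,\Ber(p)$ and $t=\log_dN$, the $n$th term of $\Lambda_d(\eta)$ equals $p\sqrt N(n+1)d^{-|n-t|/2}$. Therefore
\begin{equation}\label{eq:resonance}
\Lambda_d\bigl(N\,\Ber(p)\bigr)\le Cp\sqrt N\,(1+t)\,d^{-\langle t\rangle/2}.
\end{equation}
The last factor is the source of the non-monotonicity.

\subsection{Recurrence}

We first show that piles whose size is a power of $d$ make the visited set grow quickly.

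\begin{lemma}\label{lem:growth}
Let $d\ge2$, and let $m\ge16$ be a multiple of $4$. Put $N=d^m$ and $p=64/(m\sqrt N)$, and suppose that $\P(\eta\ge N)\ge p$. Then there is an $\alpha>1/2$ such that the seeded process at a vertex $y$ of $\T_d$ almost surely visits at least $d^{\alpha n}$ vertices within distance $n$ of $y$, for all large $n$.
\end{lemma}

\begin{proof}
We may assume that $\eta=N\,\Ber(p)$. Call a vertex \emph{loaded} if it holds frogs. Fix a non-root vertex $v$, condition it to be loaded, and stop all frogs at $\Par v$. If $u,u'\in T(v)$ are at distance $m$, a walk from $u$ hits $u'$ before $\Par v$ with probability at least $d^{-m}-d^{-m-2}$. So if $u$ is loaded, one of its frogs hits $u'$ with probability at least $1-e^{-3/4}>1/2$.

Fix a descending ray $v=v_0,v_1,\dots$. We try to build a chain of loaded vertices $u_i$, together with integers $R_i$ such that $u_i$ is at distance $m$ from $v_{R_i}$. Start with $u_0=v$ and $R_0=m$.

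Given $u_i$ and $R_i$, and for $1\le s\le m/4$, let $W_s$ be the set of vertices in $T_{R_i}(v)$ whose last ancestor on the ray is $v_{R_i-s}$. The next step \emph{succeeds with type $s$} if $W_1\cup\dots\cup W_{m/4}$ contains exactly one loaded vertex, this vertex lies in $W_s$, and it is hit by a frog from $u_i$. In that case we call it $u_{i+1}$ and put
\[
R_{i+1}=R_i+m-2s.
\]
Then $u_{i+1}$ is at distance $m$ from $v_{R_{i+1}}$, as required.

The numbers $R_i$ increase by at least $m/2$ at each step. Hence the last ancestor of $u_i$ on the ray lies strictly above $v_{R_i-m/4}$, and every vertex of every $W_s$ is at distance $m$ from $u_i$. Each step examines a new level and a new set of paths. We have $|W_s|\ge d^s/2$, and the union of the $W_s$ has at most $d^{m/4}\le1/(2p)$ vertices. So, given the earlier steps, a step succeeds with type $s$ with probability at least $pd^s/8$. Consequently
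\[
\E\bigl[d^{R_j/2};\ \text{the first $j$ steps succeed}\bigr]\ge\Bigl(\sum_{s=1}^{m/4}\frac{pd^s}8\,d^{m/2-s}\Bigr)^j=2^j.
\]
Since $R_j\le(j+1)m$, there is a value $R$ for which
\begin{equation}\label{eq:chain}
\P(\text{the first $j$ steps succeed},\ R_j=R)\ge\frac{2^jd^{-R/2}}{(j+1)m}.
\end{equation}

Wake the frogs at $v$, and use only the natives of $T(v)$ that lie fewer than $R$ levels below $v$. Call the loaded vertices of $T_R(v)$ visited in this way the \emph{successors} of $v$. On the event in \eqref{eq:chain}, all of $u_0,\dots,u_j$ lie above $T_R(v)$, and $v_R$ is a successor with conditional probability at least $p/2$. By symmetry, the mean number $\mu$ of successors satisfies
\[
\mu\ge\frac{p\,2^{j}}{2(j+1)m}\,d^{R/2}.
\]
Fix $j$ so large that $\mu>d^{R/2}$, and fix $\alpha$ with $1/2<\alpha<R^{-1}\log_d\mu$. Iterating the successor relation gives a Galton-Watson process with bounded offspring and mean $\mu$. With positive probability, the size of its $i$th generation divided by $\mu^i$ has a positive limit.

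Almost surely the seed visits two children of infinitely many vertices. Its range therefore contains infinitely many vertices with pairwise disjoint descendant subtrees. Given the seed, each of them is independently loaded and starts such a growing process with the same positive probability. So at least one of them does, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:giant}
Suppose that $\eta$ and $\alpha$ are as in Lemma \ref{lem:growth}, and let $0<\beta<\alpha$. Let $\eta_M=\eta+M\,\Ber(M^{-\beta})$, with independent summands. For all large integers $M$, the frog model with initial condition $\eta_M$ is recurrent on $\T_d$ and on the $(d+1)$-regular tree.
\end{lemma}

\begin{proof}
Fix $\gamma\in(\beta/\alpha,1)$ and put $n=\lfloor\gamma\log_dM\rfloor$. Run the seeded process at $y$ using only the frogs counted by $\eta$. Since $d^{\alpha n}M^{-\beta}\to\infty$, the probability that it visits one of the new piles within distance $n$ of $y$ tends to one. Each of the $M$ frogs in that pile reaches $y$ and then opens a given child with probability at least $M^{-\gamma}/(2d+2)$. So $\delta\to0$ as $M\to\infty$. As $\P(\eta_M\ge1)\ge p$ for every $M$, Proposition \ref{pr:criterion} applies.
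\end{proof}

\subsection{Choosing the pile sizes}

\begin{proof}[Proof of Theorems \ref{th:pattern} and \ref{th:Cayley}]
Distinct integers $d,d'\in[n,2n)$ are not powers of a common integer, so $\log_dd'$ is irrational. By equidistribution, the proportion of multiples $m$ of $4$ with $\langle m\log_dd'\rangle<1/(4r)$ is $1/(2r)$. For each $d'\in\mathcal R$ we can therefore choose a multiple $m\ge16$ of $4$ such that
\[
\langle m\log_dd'\rangle\ge\frac1{4r}\qquad\text{for all }d\in\mathcal D\setminus\mathcal R.
\]
Put $N=(d')^m$, and let $\xi_{d'}=N\,\Ber\bigl(64/(m\sqrt N)\bigr)$. Let $\xi$ be the sum of independent copies of these variables, one for each $d'\in\mathcal R$. Since $\log_dN\le2m$, the bound \eqref{eq:resonance} gives
\[
\Lambda_d(\xi)\le Cr\,n^{-1/(8r)}\qquad\text{for all }d\in\mathcal D\setminus\mathcal R.
\]
Choose $n_0$ so that the right side is less than $1/20$ for $n\geq n_0$.

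Lemma \ref{lem:growth} applies to $\xi$ on $\T_{d'}$ for every $d'\in\mathcal R$. Take $\beta>1/2$ smaller than all the resulting exponents $\alpha$, and let $\eta=\xi+M\,\Ber(M^{-\beta})$. By \eqref{eq:resonance},
\[
\Lambda_d\bigl(M\,\Ber(M^{-\beta})\bigr)\le CM^{1/2-\beta}(1+\log_dM)\longrightarrow0.
\]
For large $M$, Lemma \ref{lem:l2} gives transience on $\T_d$ and $G_{d+2}$ for all $d\in\mathcal D\setminus\mathcal R$. Lemma \ref{lem:giant} gives recurrence on $\T_d$ and the $(d+1)$-regular tree for all $d\in\mathcal R$. This proves Theorem \ref{th:pattern}. For Theorem \ref{th:Cayley}, take $\mathcal D=\{\Delta-2,\Delta-1\}$ and $\mathcal R=\{\Delta-1\}$.
\end{proof}

\section{Galton-Watson trees}\label{sec:GW}

From now on $k$ is a large fixed integer and $m=k+1$. Each vertex is \emph{small}, with $k$ children, with probability $p$. Otherwise it is \emph{large}, with $D$ children. We take $\eta\sim\Poiss(\lambda)$, where
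\[
\lambda=mb/p
\]
for a constant $b>1$, and we let $p\to0$.

The following informal description explains the definitions below. When first visited, a small vertex sends about $\lambda/m=b/p$ frogs to its parent. Suppose that a large vertex sends $a$ frogs on average, and that $pD$ is close to $n$. After $\ell D$ jumps from a large vertex, a fraction $1-e^{-\ell}$ of its children have been visited. The jumps end when their number catches up with the supply of frogs, and the final value of $\ell$ is the mean number of frogs sent to the parent.

Formally, let $\Pi$ be a Poisson process of rate one. For $n>0$, $0\le a<1$ and $b>1$, define
\begin{equation}\label{eq:ell}
\ell_n=\inf\Bigl\{\ell\ge0:\ \frac bn\Bigl(m+\Pi\bigl(n(1-e^{-\ell})\bigr)\Bigr)+a(1-e^{-\ell})-\ell\le0\Bigr\},
\qquad F_n(a,b)=\E\,\ell_n.
\end{equation}
The function of $\ell$ in \eqref{eq:ell} decreases strictly between its upward jumps, so it is negative immediately after $\ell_n$.

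We also need the analogue for $n=\infty$. For $a\ge0$ and $b>1$, let $L$ and $\kappa$ be the positive solutions of
\begin{equation}\label{eq:Lkappa}
L=(a+b)(1-e^{-L}),\qquad 1-e^{-\kappa}=\frac{1-a}b\,\kappa,
\end{equation}
where we set $\kappa=\infty$ if $a\ge1$. Define the continuous function
\[
F(a,b)=(1-e^{-m\kappa})L.
\]

\begin{prop}\label{pr:limit}
For every sufficiently large $m$ there exist $n>0$, $a\in(0,1/4)$ and $1<b_2<b_1<3/2$ such that
\[
F_n(a,b_1)<a\qquad\text{and}\qquad F(a',b_2)>a'\ \text{ for all }a'\ge0.
\]
\end{prop}

We prove this in Section \ref{sec:limit}. The next two propositions transfer its two conclusions to the frog model.

\begin{prop}\label{pr:transient}
Let $k\ge40$, $a\in(0,1/4)$ and $1<b<b_1<3/2$, and suppose that $F_n(a,b_1)<a$. For $D=\lfloor n/p\rfloor$ and all small $p$, the frog model is transient on almost every tree.
\end{prop}

\begin{prop}\label{pr:recurrent}
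Let $1<b<3/2$, and suppose that $F(a,b)>a$ for all $a\ge0$. For $D=\lceil p^{-3}\rceil$ and all small $p$, the frog model is recurrent on almost every tree.
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:GW}]
Take the constants from Proposition \ref{pr:limit} and fix $b\in(b_2,b_1)$. Let $D_1=\lfloor n/p\rfloor$ and $D_2=\lceil p^{-3}\rceil$. For small $p$ we have $k<D_1<D_2$, and Propositions \ref{pr:transient} and \ref{pr:recurrent} give
\[
\lambda_c(Z_2)\le mb_2/p<mb/p\le\lambda_c(Z_1).\qedhere
\]
\end{proof}

\subsection{Transience}

Consider a Galton-Watson subtree $T(y)$ cut off $j$ levels below $y$. Vertices on the cutoff level hold no frogs, and frogs that reach them are killed. Frogs that reach $\Par y$ are stopped. Send frogs into $y$ one at a time, each time letting all awake frogs finish their walks. Let $X_i$ be the number of frogs stopped at $\Par y$ as a result of the $i$th entry.

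Put $B=\lfloor b_1/p\rfloor$. We will show that if $p$ is small, then for all $j\ge0$ and $i\ge2$,
\begin{equation}\label{eq:induction}
\begin{aligned}
\E[X_1\mid y\text{ large}]&\le a,&\qquad\E[X_i\mid y\text{ large},X_1,\dots,X_{i-1}]&\le\sqrt p,\\
\E[X_1\mid y\text{ small}]&\le B,&\E[X_i\mid y\text{ small},X_1,\dots,X_{i-1}]&\le1/2.
\end{aligned}
\end{equation}
The induction step replaces the subtrees below $y$ by simpler objects.

\begin{defn}[Star]
A \emph{star of degree $d$} consists of a center, an exit and $d$ boxes. Each box is independently small with probability $p$ and large otherwise. A small box holds $B$ frogs, and a large box holds $\Ber(a)$ frogs. A frog at the center jumps to a uniformly chosen one of the $d+1$ neighbors. If it jumps to the exit, it is removed. The first jump to a box releases the contents of that box to the center. At every jump to a box, the jumping frog is returned to the center with probability $1/2$ if the box is small and $\sqrt p$ if it is large. Otherwise it is killed.
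\end{defn}

Let $\omega$ record which boxes have been emptied, and their types. Let $\Psi(f,\omega)$ be the expected number of future exits when there are $f$ frogs at the center. The next lemma rests on the concavity principle of Johnson and Junge \cite{JJ2}.

\begin{lemma}\label{lem:star}
Suppose that \eqref{eq:induction} holds for cutoff $j$, and that $y$ has $d$ children. Then for cutoff $j+1$, the mean of $X_1$ is at most $\E\Psi(1+\eta,\varnothing)$. For $i\ge2$, the mean of $X_i$ given $X_1,\dots,X_{i-1}$ is at most $\max_\omega\Psi(1,\omega)$.
\end{lemma}

\begin{proof}
We first check that $\Psi(f,\omega)$ is nondecreasing and concave in $f$. Condition on the types and contents of all boxes, and on the paths that the frogs inside them would follow. The $f$ frogs at the center have i.i.d.\ paths, so their own exits contribute a linear term. A given unemptied box is eventually emptied exactly when one of these $f$ paths meets a certain fixed set of boxes. This has probability $1-s^f$ for some $s\in[0,1]$, and it adds a fixed nonnegative number of exits. Summing and averaging proves the claim.

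Now run the frog model in $T(y)$ one jump from $y$ at a time. After each jump to a child $c$, let the awake frogs in $T(c)$ move until they reach $y$ or are killed. Observe only the frogs at $y$, their jumps, the types of the visited children, and the numbers of frogs returned. Let $f$ be the number of frogs at $y$, and let $\omega$ record the visited children and their types.

We claim that $\Psi(f,\omega)$ plus the number of frogs stopped so far is a supermartingale between entries into $y$. The subtrees of the children are independent, so the number returned after a jump satisfies \eqref{eq:induction} given all earlier observations. Let $\phi$ be nondecreasing and concave on the nonnegative integers, and let $X$ take values there. If $\E X\le w\le1$, then $\E\phi(X)\le\E\phi(\Ber(w))$. If $\E X\le B$, then $\E\phi(X)\le\phi(B)$. So each jump leads to an expected value of $\Psi$ no larger than it would in the star. This proves the claim, and the lemma follows.
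\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:transient}]
For $j=0$ all the $X_i$ vanish. By Lemma \ref{lem:star}, the bounds \eqref{eq:induction} follow from three estimates on stars. None of them involves $j$.

\emph{Later entries.} Start with one frog at the center and any $\omega$. A jump that does not empty a small box brings at most $1/2$ frog to the center on average, since $a+\sqrt p\le1/2$. So the expected number of jumps, up to and including the first one that empties a small box, is at most $2$. The probability that any small box is newly emptied is thus at most $2p$, and the expected number of newly emptied boxes is at most $2+2pd$.

The contents of a box have mean at most $2$ and are independent of whether it is reached. Hence the expected number of frogs involved is at most $5+4pd$. Each makes at most two jumps on average, and each jump is an exit with probability $1/(d+1)$. Therefore
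\[
\Psi(1,\omega)\le\frac{10}d+8p.
\]
For small $p$, this is at most $1/2$ when $d=k$, and at most $\sqrt p$ when $d=D$.

\emph{First entry, $d=k$.} If all boxes are large, the expected number of jumps is at most $(1+\lambda+k)/(1-\sqrt p)$. With the remaining probability $O(p)$, it is $O(1/p)$. So $\E\Psi(1+\eta,\varnothing)\le(1+o(1))b/p$, which is at most $B$ for small $p$.

\emph{First entry, $d=D$.} Put independent Poisson clocks of rate one on the $D+1$ edges, and let a frog jump along an edge when its clock rings. Let $\tau$ be the time at which the center becomes empty. By Wald's identity, $\E\Psi(1+\eta,\varnothing)=\E\tau$. Until time $\tau$, the number of frogs at the center is
\[
Y(\ell)=1+\eta+(\text{frogs released by time }\ell)+(\text{frogs returned by time }\ell)-(\text{rings by time }\ell).
\]
We extend $Y$ to all $\ell$ by letting the clocks run on.

As $p\to0$, the number of small boxes reached by time $\ell$ converges to $\Pi(n(1-e^{-\ell}))$, and $B/D\to b_1/n$. The remaining terms obey the law of large numbers. So the finite-dimensional distributions of $Y(\ell)/D$ converge to those of
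\[
\frac{mb}n+\frac{b_1}n\,\Pi\bigl(n(1-e^{-\ell})\bigr)+a(1-e^{-\ell})-\ell.
\]
This is at most the function in \eqref{eq:ell} with parameter $b_1$, which is negative immediately after the corresponding $\ell_n$. Hence $\limsup\P(\tau\ge t)\le\P(\ell_n\ge t)$ for every $t$.

Given the boxes, the rings at which no frog is returned form a Poisson process of rate at least $D/2$. The total number of frogs in the star is $O(D)$ in $L^2$. So $\tau$ is bounded in $L^2$, and $\limsup\E\tau\le F_n(a,b_1)<a$. This completes the proof of \eqref{eq:induction}.

Finally, run the frog model on the whole tree cut off at some level, and let $J$ be the number of jumps from the root. It has finite mean. The first jumps to the children of the root return at most $2D$ frogs in total on average. By \eqref{eq:induction}, each other jump returns at most $1/2$ on average, given the past. So $\E J\le1+2D+\E J/2$. This bound is uniform in the cutoff. By monotone convergence, the number of visits to the root of the infinite tree has finite mean.
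\end{proof}

\subsection{Recurrence}

\begin{proof}[Proof of Proposition \ref{pr:recurrent}]
Consider the following part of the seeded process at $y$. Wake the frogs at $y$ and discard the seed. Whenever a frog jumps from a vertex to one of its children, it wakes any frogs sleeping there and is then discarded. Let $W\in[0,\infty]$ be the number of frogs that reach $\Par y$, and let $J\le J_y$ be the number of jumps from $y$.

The jumps from $y$ may be read from an infinite sequence of independent uniform choices of a neighbor. The first jump to each child brings back an independent copy of $W$, and later jumps to that child bring back nothing. Define
\[
a_p=\E\bigl[\min(W,p^{-1/2})\mid y\text{ large}\bigr].
\]
We will show that $a_p$ grows at least like a power of $1/p$.

Let $X=\min(W,p^{-1/2})$ at a large vertex and $X=\min(W,b/p)$ at a small vertex. At a small vertex $W$ dominates $\Poiss(b/p)$, so there $pX\to b$ in probability. Thus
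\begin{equation}\label{eq:X}
0\le X\le2/p,\qquad\E X=(1-p)a_p+b+o(1).
\end{equation}

Suppose that $y$ is large. List its children in the order in which they first appear in the sequence of choices. Let $t_i$ be the position at which the $i$th child first appears, and let $X_i$ be its value of $X$. The $X_i$ are i.i.d. With $t_0=0$, the differences $t_{i+1}-t_i$ are independent geometric variables with success probabilities $(D-i)/(D+1)$. These two families and the number $\eta$ of frogs at $y$ are independent. If the $i$th child is reached, then
\begin{equation}\label{eq:supply}
J\ge\eta+X_1+\dots+X_i,
\end{equation}
and the next child is reached provided that the right side is at least $t_{i+1}$.

Let $0<\gamma\le1/2$, and let $\Gamma$ be geometric with success probability $1-\gamma$. For $i<\lfloor\gamma D\rfloor$, the differences $t_{i+1}-t_i$ are dominated by independent copies of $\Gamma$. The maximal inequality for an exponential supermartingale shows that, for $\theta>0$,
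\begin{equation}\label{eq:ruin}
\E e^{-\theta X}\,\E e^{\theta\Gamma}\le1\quad\Longrightarrow\quad
\P(\text{fewer than $\lfloor\gamma D\rfloor$ children are reached})\le\E e^{-\theta\eta}\,\E e^{\theta\Gamma}.
\end{equation}
We also need to pass from $J$ back to $W$. Among the first $\min(J,\lfloor\ell D\rfloor)$ jumps, the number that go to $\Par y$ has mean $\E\min(J,\lfloor\ell D\rfloor)/(D+1)$, by Wald's identity. This number is dominated by a binomial variable of mean at most $\ell$. So, uniformly for $0\le\ell\le2p^{-1/4}$, truncating it at $p^{-1/2}$ changes its mean by $o(1)$, and
\begin{equation}\label{eq:wald}
a_p\ge\ell\,\P(J\ge\ell D)-o(1).
\end{equation}

\emph{Step 1: $a_p\to\infty$.} Suppose instead that $a_p\to a<\infty$ along a sequence. Let $\kappa$ and $L$ be given by \eqref{eq:Lkappa}, and fix $0<\kappa'<\kappa$ and $0<L'<L$. For $\theta=\kappa'p/b$ we have
\[
\E e^{-\theta X}=1-p\Bigl(1-e^{-\kappa'}+\frac{a\kappa'}b\Bigr)+o(p),\qquad
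\E e^{\theta\Gamma}=1+\frac{p\kappa'}{b(1-\gamma)}+o(p).
\]
Since $1-e^{-\kappa'}>(1-a)\kappa'/b$, the hypothesis of \eqref{eq:ruin} holds if $\gamma$ is small. Its bound tends to $e^{-m\kappa'}$.

By \eqref{eq:X}, the variance of $X$ is $o(D)$. So, in probability and uniformly for $u$ in compact subsets of $[0,1)$,
\[
\frac{X_1+\dots+X_{\lfloor uD\rfloor}}D\to(a+b)u,\qquad\frac{t_{\lfloor uD\rfloor}}D\to-\log(1-u).
\]
The first limit is strictly larger than the second for $0<u\le1-e^{-L'}$. Hence \eqref{eq:supply} gives $\liminf\P(J\ge L'D)\ge1-e^{-m\kappa'}$. Apply \eqref{eq:wald}, and let $\kappa'\to\kappa$ and $L'\to L$. We get $a\ge F(a,b)$, contrary to the hypothesis.

\emph{Step 2: a lower bound on $J$.} Take $\gamma=1/2$ and $\theta=\sqrt p$. Then $\E e^{-\theta X}\le1-(1-p)\theta a_p/2$, while $\E e^{\theta\Gamma}=1+O(\theta)$. By Step 1, \eqref{eq:ruin} applies for small $p$, and its bound is at most $2\exp(-p^{-1/2})$. By Hoeffding's inequality, for each $i\le D$,
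\begin{equation}\label{eq:hoeffding}
\P\bigl(X_1+\dots+X_i<i\,\E X-D/10\bigr)\le e^{-1/(200p)}.
\end{equation}
Taking $i=\lfloor D/2\rfloor$ in \eqref{eq:supply}, we conclude that for small $p$,
\begin{equation}\label{eq:J}
\P(J<a_pD/3)\le3\exp(-p^{-1/2}).
\end{equation}

\emph{Step 3: $a_p>p^{-1/4}$ for small $p$.} Suppose that $a_p\le p^{-1/4}$ along a sequence. By Markov's inequality, the first $\lceil a_pD/3\rceil$ choices miss more than $D/a_p^2$ children with probability at most $a_p^2e^{-a_p/4}$. Together with \eqref{eq:J}, this shows that at least $i=\lceil(1-a_p^{-2})D\rceil$ children are reached with probability $1-o(1/a_p)$. By \eqref{eq:X}, $i\,\E X=(a_p+b+o(1))D$. Since $b>1$, the bounds \eqref{eq:supply} and \eqref{eq:hoeffding} give
\[
\P\bigl(J\ge(a_p+\tfrac34)D\bigr)=1-o(1/a_p).
\]
Now \eqref{eq:wald} yields $a_p\ge a_p+3/4-o(1)$, which is impossible.

\emph{Step 4: applying the criterion.} Let $d\in\{k,D\}$ be the number of children of $y$. For small $p$ we have $J_y\ge p^{-1/4}d/3$ with probability at least $1-3\exp(-p^{-1/2})$. For large $y$ this follows from \eqref{eq:J} and Step 3, and for small $y$ from $J_y\ge\eta$. By \eqref{eq:fill},
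\[
\delta\le3\exp(-p^{-1/2})+D\exp(-p^{-1/4}/9).
\]
This decays faster than every power of $1/D$, and $\P(\eta\ge1)\to1$. Proposition \ref{pr:criterion} completes the proof.
\end{proof}

\section{Proof of Proposition \ref{pr:limit}}\label{sec:limit}

\subsection{Sketch of the proof}

The time $\ell_n$ is the first passage time of a Poisson process across a convex curve. Such passage times describe the final size of an epidemic; see Martin-L\"of \cite{ML} for the nearly critical case. Either the passage happens almost at once, or $\ell_n$ is close to $L$.

We first bound the term of order $1/n$ in $F_n-F$. Two contributions are negative. The curvature makes early passage more likely, and it also makes fluctuations around $L$ lower the mean. We then take the largest $b$ for which $F(a,b)\le a$ has a solution. At that point the epidemic is close to critical, and the negative contributions dominate.

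\subsection{The correction of order $1/n$}

Fix $m$, $0\le a<1$ and $b>1$. Put
\[
\rho=\frac{1-a}b,\qquad q=e^{-\kappa},\qquad Q=q^m,\qquad\sigma=\rho-q,\qquad u=1-e^{-L}.
\]
By \eqref{eq:Lkappa}, $q<\rho<1$. The function $G(\ell)=\ell-(a+b)(1-e^{-\ell})$ is strictly convex. Its zeros are $0$ and $L$, and $G'(L)>0$.

\begin{lemma}\label{lem:expansion}
We have
\begin{multline}\label{eq:expansion}
\limsup_{n\to\infty}n\bigl(F_n(a,b)-F(a,b)\bigr)\\
\le\frac{mQ}\sigma-\frac{mQ\,L\kappa q}{2b\sigma^3}+\frac{mb}{G'(L)}\Bigl(1+\frac{(1-\rho)Q}\sigma\Bigr)-\frac{(1-Q)\,b^2u\,G''(L)}{2G'(L)^3}.
\end{multline}
\end{lemma}

\begin{proof}
Let $S_n=n(1-e^{-\ell_n})$. This is the first time $s$ at which $m+\Pi(s)=\psi_n(s)$, where
\[
\psi_n(s)=\frac nb\Bigl(-\log\Bigl(1-\frac sn\Bigr)-\frac{as}n\Bigr)\ge\rho s+\frac{s^2}{2bn}.
\]
It is a stopping time bounded by $n$, and
\begin{equation}\label{eq:G}
\frac nb\,G(\ell_n)=\psi_n(S_n)-S_n=m+\Pi(S_n)-S_n.
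\end{equation}
As $n\to\infty$, $\psi_n(s)$ decreases to $\rho s$. So $S_n$ increases almost surely to the first time $S\le\infty$ at which $m+\Pi(S)=\rho S$.

The process $\exp(-\kappa(\Pi(s)-\rho s))$ is a martingale, and tilting by it changes the rate of $\Pi$ to $q$. Hence $\P(S<\infty)=Q$, and given this event, $S$ has the law of the same passage time for a Poisson process of rate $q$. By Wald's identities, that law has mean $m/\sigma$ and variance $mq/\sigma^3$.

Fix $\rho'\in(\rho,1)$. Choose $0<\gamma<\min(u,1/2)$ such that $\psi_n(s)\le\rho's$ for $s\le\gamma n$, and let $\cA=\{S_n\le\gamma n\}$ be the event of early passage. On $\cA$, the time $S_n$ is at most $\sup\{s:\Pi(s)\le\rho's\}$, which has an exponential tail. So $\one_\cA\to\one\{S<\infty\}$ almost surely, and we may use dominated convergence on $\cA$. We estimate the three terms in the identity
\begin{equation}\label{eq:split}
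F_n-F=\E[\ell_n;\cA]-L\bigl(\P(\cA)-Q\bigr)+\E[\ell_n-L;\cA^c].
\end{equation}

For the first term,
\begin{equation}\label{eq:one}
n\,\E[\ell_n;\cA]\to\E[S;S<\infty]=mQ/\sigma.
\end{equation}

For the second, optional stopping of the exponential martingale gives
\[
Q=\E e^{-\kappa(\psi_n(S_n)-\rho S_n)}\le\E\bigl[e^{-\kappa S_n^2/(2bn)};\cA\bigr]+e^{-\kappa\gamma^2n/(2b)}.
\]
By Fatou's lemma,
\begin{equation}\label{eq:two}
\liminf n\bigl(\P(\cA)-Q\bigr)\ge\frac\kappa{2b}\,\E[S^2;S<\infty]\ge\frac{\kappa Q}{2b}\cdot\frac{mq}{\sigma^3}.
\end{equation}

For the third, write $G(\ell)=G'(L)(\ell-L)+R(\ell)$, where $R\ge0$ by convexity. The right side of \eqref{eq:G} has mean $m$. On $\cA$ it converges to $-(1-\rho)S$. Hence
\begin{equation}\label{eq:three}
n\,\E[G(\ell_n);\cA^c]\to mb\Bigl(1+\frac{(1-\rho)Q}\sigma\Bigr).
\end{equation}

It remains to bound the contribution of $R$ from below. By \eqref{eq:G} and the law of large numbers, $G(\ell_n)\to0$. On $\cA^c$ we have $\ell_n\ge\gamma$, so there $\ell_n\to L$ and $S_n/n\to u$. By Kolmogorov's maximal inequality, on $\cA^c$ the difference between $\Pi(S_n)-S_n$ and $\Pi(un)-un$ is $o(\sqrt n)$ in probability. The variable $(\Pi(un)-un)/\sqrt n$ is asymptotically normal with variance $u$. It is also asymptotically independent of $\{S=\infty\}$, because this event can be approximated by events that depend on a bounded time interval.

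So, given $\cA^c$, the variable $\sqrt n(\ell_n-L)$ converges in law to a centered normal variable with variance $b^2u/G'(L)^2$. Taylor's theorem and Fatou's lemma yield
\begin{equation}\label{eq:four}
\liminf n\,\E[R(\ell_n);\cA^c]\ge(1-Q)\,\frac{G''(L)}2\cdot\frac{b^2u}{G'(L)^2}.
\end{equation}
Since $\ell_n-L=(G(\ell_n)-R(\ell_n))/G'(L)$, inserting \eqref{eq:one}--\eqref{eq:four} into \eqref{eq:split} proves the lemma.
\end{proof}

\subsection{The sign of the correction at the critical point}

\begin{proof}[Proof of Proposition \ref{pr:limit}]
Let $m\ge3$ and
\[
\cE=\{(a,b):a\ge0,\ b>1,\ F(a,b)\le a\}.
\]
This set is nonempty, because $F(a,1+a)=O(a^2)$ as $a\to0$.

Take $(a,b)\in\cE$ and put $\eps=a+b-1$, so that $a<\eps$. We have $(1-a)/b\le1/(a+b)$, and $(1-e^{-x})/x$ is decreasing. So \eqref{eq:Lkappa} gives $\kappa\ge L$. With $Q=e^{-m\kappa}$,
\[
(1-Q)L\le a<\eps=\frac L{1-e^{-L}}-1.
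\]
Rearranging, and using $e^L-1\ge L+L^2/2$, we get
\[
Q>\frac1L-\frac1{e^L-1}\ge\frac1{2+L}.
\]
Thus $1+mL\le e^{m\kappa}<2+L$. Since also $\eps\le L$, every point of $\cE$ satisfies
\begin{equation}\label{eq:region}
a<\eps\le L<\frac1{m-1},\qquad m\kappa<1.
\end{equation}

In particular $\eps\to0$ as $m\to\infty$, uniformly on $\cE$. Expanding \eqref{eq:Lkappa}, we find that uniformly on $\cE$,
\[
L\sim\kappa\sim u\sim2\eps,\qquad1-\rho\sim\sigma\sim G'(L)\sim\eps,\qquad b,\ q,\ G''(L)\to1.
\]
The right side of \eqref{eq:expansion}, multiplied by $\eps/m$, therefore equals
\[
Q-2Q+(1+Q)-\frac{2(1-Q)}{m\kappa}+o(1)=1-2\,\frac{1-e^{-m\kappa}}{m\kappa}+o(1).
\]
Since $m\kappa<1$, this is at most $2/e-1+o(1)$. Fix $m\ge6$ large enough that it is negative throughout $\cE$.

Let $b_*>1$ be the supremum of $b$ over $\cE$. As $\cE$ is bounded and $F$ is continuous, there is an $a$ with $(a,b_*)\in\cE$. We have $a\ge F(a,b_*)>0$, and \eqref{eq:region} gives $a<1/4$ and $b_*<3/2$. By Lemma \ref{lem:expansion}, there is an $n$ such that
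\[
F_n(a,b_*)<F(a,b_*)\le a.
\]
The function in \eqref{eq:ell} is negative immediately after $\ell_n$, so $\ell_n$ is almost surely right-continuous in $b$. For $b<2$ it is at most $1+2(m+\Pi(n))/n$. By dominated convergence, $F_n(a,b_1)<a$ for some $b_1\in(b_*,3/2)$. Finally, take any $b_2\in(b_*,b_1)$. The definition of $b_*$ shows that $F(a',b_2)>a'$ for all $a'\ge0$.
\end{proof}

\section{Open questions}\label{sec:questions}

Theorems \ref{th:pattern} and \ref{th:Cayley} use initial conditions that are far from Poisson, and the trees in Theorem \ref{th:GW} are far from regular. Our examples leave open the case in which both are well behaved.

\begin{question}
For Poisson initial conditions, does transience on a $\Delta$-regular graph imply transience on the $\Delta$-regular tree?
\end{question}

The factor $d^{-\langle t\rangle/2}$ in \eqref{eq:resonance} is only useful when $d$ is large.

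\begin{question}
Is there an i.i.d.\ initial condition that is transient on $\T_2$ and recurrent on $\T_3$?
\end{question}

Theorem \ref{th:GW} does not rule out orders stronger than the usual one, and its two distributions are not comparable in the likelihood ratio order.

\begin{question}
Is $\lambda_c(Z)$ increasing in the likelihood ratio order?
\end{question}

\begin{thebibliography}{99}

\bibitem{FMS} L.~R. Fontes, F.~P. Machado and A.~Sarkar, The critical probability for the frog model is not a monotonic function of the graph, \emph{J. Appl. Probab.} \textbf{41} (2004), 292--298.

\bibitem{Ha} U.~Haagerup, An example of a non nuclear $C^*$-algebra, which has the metric approximation property, \emph{Invent. Math.} \textbf{50} (1979), 279--293.

\bibitem{HJJ1} C.~Hoffman, T.~Johnson and M.~Junge, From transience to recurrence with Poisson tree frogs, \emph{Ann. Appl. Probab.} \textbf{26} (2016), 1620--1635.

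\bibitem{HJJ2} C.~Hoffman, T.~Johnson and M.~Junge, Recurrence and transience for the frog model on trees, \emph{Ann. Probab.} \textbf{45} (2017), 2826--2854.

\bibitem{JJ1} T.~Johnson and M.~Junge, The critical density for the frog model is the degree of the tree, \emph{Electron. Commun. Probab.} \textbf{21} (2016). arXiv:1607.07914.

\bibitem{JJ2} T.~Johnson and M.~Junge, Stochastic orders and the frog model, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{54} (2018), 1013--1030. arXiv:1602.04411.

\bibitem{JR} T.~Johnson and L.~T. Rolla, Sensitivity of the frog model to initial conditions, \emph{Electron. Commun. Probab.} \textbf{24} (2019). arXiv:1809.03082.

\bibitem{LS} S.~P. Lalley and T.~Sellke, Limit set of a weakly supercritical contact process on a homogeneous tree, \emph{Ann. Probab.} \textbf{26} (1998), 644--657.

\bibitem{ML} A.~Martin-L\"of, The final size of a nearly critical epidemic, and the first passage time of a Wiener process to a parabolic barrier, \emph{J. Appl. Probab.} \textbf{35} (1998), 671--682.

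\bibitem{MR} M.~Michelen and J.~Rosenberg, The frog model on Galton-Watson trees, arXiv:1910.02367.

\bibitem{MR2} M.~Michelen and J.~Rosenberg, The frog model on non-amenable trees, \emph{Electron. J. Probab.} \textbf{25} (2020), no.~49, 1--16.

\bibitem{MW} S.~M\"uller and G.~M. Wiegel, On transience of frogs on Galton-Watson trees, \emph{Electron. J. Probab.} \textbf{25} (2020). arXiv:2002.12008.

\bibitem{TW} A.~Telcs and N.~C. Wormald, Branching and tree indexed random walks on fractals, \emph{J. Appl. Probab.} \textbf{36} (1999), 999--1011.

\end{thebibliography}

\end{document}
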